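\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\I}{\mathbb I}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ncond}{\textnormal{\textsc{Ncond}}}
\newcommand{\mw}{\textnormal{\textsc{mw}}}
\DeclareMathOperator{\supp}{supp}

\title[Stability of generalized max-weight matching]{A short proof of stability for generalized max-weight matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stochastic matching on a compatibility graph under a max-weight policy with rewards and noisy measurements, when some classes of items are impatient. Jonckheere, Moyal, Ram\'irez and Soprano-Loto characterized the stability region of this system. We give a short proof of their theorem in its full generality. We count the items stored above a given level, bound the drift of this count using a single independent set, and add these bounds over equally spaced levels. The sum telescopes, and one choice of the spacing takes care of rewards, noise and impatience together. The same bound yields exponential convergence to equilibrium and explicit estimates for the longest queue.
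\end{abstract}

\maketitle

\section{Introduction}

In a stochastic matching model, items arrive at random, wait for a compatible partner, and leave in pairs. The bipartite model goes back to \cite{CKW09}. Bu\v{s}i\'c, Gupta and Mairesse \cite{BGM13} proved that `Match the Longest' stabilizes it under a Hall-type condition, by comparing its quadratic drift with that of an auxiliary randomized policy. Mairesse and Moyal \cite{MM16} introduced the model with single arrivals on a general graph. They identified the necessary condition $\ncond$, and transferred the result of \cite{BGM13} through the bipartite double cover. The policy matters, since priority policies can be unstable under $\ncond$ \cite{MP17}.

Jonckheere, Moyal, Ram\'irez and Soprano-Loto \cite{JMRS} added three features: rewards on the matches, random errors in the observed queue lengths, and reneging for an arbitrary set of classes. Their main theorem says that the max-weight policy is stable exactly when the inequalities of $\ncond$ hold for the independent sets of patient classes. Their proof estimates the drift of $\sum_i x(i)^2$. It groups queues of similar length into the components of an auxiliary graph, controls the error made by treating each group as flat, and merges the groups by an iteration on the signs of partial sums. Three cases are then distinguished, according to which classes renege.

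These techniques were adapted to the stochastic block model in \cite{SJM23}. More recently, stability criteria on hypergraphs were obtained without reneging \cite{Mat26} and with it \cite{NB26}, but by means of other policies. Longest-queue policies with abandonment are analyzed in \cite{HWX26} under a general position condition, through the drift of a norm of the queue lengths.

\subsection*{Contributions}
We give a new proof of the stability theorem of \cite{JMRS}. Consider the number of items stored above level $k$. It can only grow through arrivals to the queues of length at least $k$. Now let $I$ be the set of queues of length at least $k+b$. If $b$ is large, almost every arrival compatible with $I$ removes an item above level $k$, whatever the rewards and the noise. If $I$ contains an impatient class, reneging removes such items at a high rate. In both cases the removal rate exceeds the arrival rate to $I$. So the removals above level $k$ outweigh the additions above level $k+b$, and the sum over $k=0,b,2b,\dots$ telescopes.

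No sorting or grouping of queues, auxiliary policy or iteration is needed. The only outside results used for the theorem are Foster's criterion and the central limit theorem.

Some ingredients are old. Applying a capacity condition to the set of longest queues is the idea behind \cite{JMRS}, and earlier behind the analysis of the longest connected queue policy by Tassiulas and Ephremides \cite{TE93}. Balancing flows level by level is familiar in load balancing \cite{VDK96,Mit01}, where Rutten and Mukherjee \cite{RM20} use a sequence of Lyapunov functions indexed by the level. Our proof of necessity is the counting argument of \cite{MM16}, completed by the central limit theorem as in \cite{SJM23}. What we add is the comparison of two levels at distance $b$, in which rewards, noise and reneging are all absorbed by the choice of $b$.

\subsection*{Outline of the paper}
Section \ref{sec:model} describes the model and Section \ref{sec:results} states the results. The proofs are in Section \ref{sec:proofs}. The whole proof of the theorem is contained in Subsections \ref{sec:proof-level} and \ref{sec:proof-thm}. Statement numbers and comments on proofs in \cite{JMRS} refer to its arXiv version of November 2020.

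\section{The model}\label{sec:model}

\subsection{Notation}
Let $G=(V,E)$ be a finite, simple, connected graph. For $A\subset V$, write $E(A)$ for the set of vertices having a neighbor in $A$, and put $E(i)=E(\{i\})$. A set $I\subset V$ is \emph{independent} if it is non-empty and $I\cap E(I)=\emptyset$. The independent sets contained in $A$ form the family $\I(A)$, and $\I=\I(V)$. For a vector $v$ indexed by $V$ we write $v(A)=\sum_{i\in A}v(i)$ and $\supp(v)=\{i:v(i)\neq0\}$. The unit vectors are denoted by $\delta_i$.

\subsection{Arrivals, reneging and matching}
Items of class $i\in V$ arrive according to a Poisson process of rate $\lambda(i)>0$, independently across classes. Let $N_t(A)$ count the arrivals in $(0,t]$ with class in $A$. Each stored item of class $i$ reneges at rate $\gamma(i)\ge0$, independently of everything else. The impatient classes form the set $R=\{i:\gamma(i)>0\}$, and the patient ones form $R^c=V\setminus R$.

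Each ordered pair $(j,i)$ of neighbors carries a reward $w_{(j,i)}\ge0$ and a distribution function $F_{(j,i)}$ on $\mathbb R$. At every arrival, fresh independent errors $U_{(j,i)}$ are drawn from these distributions. No moment assumption is made on them.

Suppose that a $j$-item arrives when the queue lengths are $x=(x(i))_{i\in V}$. If all the queues in $E(j)$ are empty, the item is stored. Otherwise the policy $\mw_{w,F}$ selects a class $i\in E(j)\cap\supp(x)$ with the largest \emph{score}
\[
[x(i)+U_{(j,i)}]^++w_{(j,i)},
\]
breaking ties uniformly, and the new item leaves together with an $i$-item.

Rewards and errors will enter the proofs only through the a.s.\ finite random variable
\[
Z=\check w+2\check U,\qquad\text{where}\quad \check w=\max w_{(j,i)},\quad \check U=\max|U_{(j,i)}|.
\]
The maxima run over the ordered pairs of neighbors, and are $0$ if there are none.

\subsection{Markov representation}
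The vector $X_t$ of queue lengths is a continuous-time Markov chain on
\[
\X=\{x\in\mathbb N_0^V:\ \supp(x)\in\I\cup\{\emptyset\}\}.
\]
It jumps from $x$ to $x+\delta_i$ at rate $\lambda(i)$ if $i\notin E(\supp(x))$. It jumps to $x-\delta_i$ at rate $\gamma(i)x(i)+\sum_j\lambda(j)\nu_{x,j}(i)$, where $\nu_{x,j}(i)$ is the probability that a $j$-item arriving in state $x$ is matched with class $i$. We write $\cL$ for the generator. There are at most $\|X_0\|_1+2N_t(V)$ jumps up to time $t$, so the chain does not explode. The model is \emph{stable} if $X$ is positive recurrent.

\section{Results}\label{sec:results}

\subsection{The drift above a level}
For an integer $k\ge0$ and $x\in\X$, let
\[
A_k(x)=\{i\in V:x(i)\ge k\},\qquad h_k(x)=\sum_{i\in V}[x(i)-k]^+ .
\]
Thus $h_k$ counts the items above level $k$. For an integer $b\ge1$, let
\begin{equation}\label{eq:eta}
\eta_b=\min_{I\in\I}\big\{\PP(Z<b)\,\lambda(E(I))+b\,\gamma(I)-\lambda(I)\big\}.
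\end{equation}

\begin{ppn}\label{ppn:level}
For all integers $k\ge0$ and $b\ge1$, and all $x\in\X$,
\begin{equation}\label{eq:level}
\cL h_k(x)\le\lambda(A_k(x))-\lambda(A_{k+b}(x))-\eta_b\,\one\{\|x\|_\infty\ge k+b\}.
\end{equation}
\end{ppn}

\subsection{Stability}

\begin{thm}[{\cite[Theorem 3.2]{JMRS}}]\label{thm:main}
Whatever $G$, $\gamma$, $w$ and $F$, the model $(G,\mw_{w,F},\lambda,\gamma)$ is stable if and only if
\begin{equation}\label{eq:ncond}
\lambda(I)<\lambda(E(I))\qquad\text{for every }I\in\I(R^c).\tag{$\ncond$}
\end{equation}
\end{thm}

\begin{remark}
We do not pass through the quadratic drift inequality \cite[Proposition 3.1]{JMRS}. As stated there, it needs a correction when patient and impatient classes coexist: its proof ranks only the patient queues, whereas the longest queue may be impatient. For example, take a single edge with $\lambda=(3,1)$ and $\gamma=(1,0)$, without rewards or noise. At $x=(n,0)$, $n\ge1$, the drift of $\sum_ix(i)^2$ is $-2n^2+5n+4$. The stated bound is $-2n^2+(3+2\kappa)n+4$ for every $\kappa\in(0,4)$, which fails for $\kappa<1$. The proof below shows that the theorem is unaffected.
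\end{remark}

\subsection{Convergence rate and bounds}
Under \ref{eq:ncond} we shall see that $\eta_b>0$ for all large $b$. Fix such a $b$, let $\pi$ be the stationary distribution, and put
\[
m(x)=\lfloor\|x\|_\infty/b\rfloor .
\]
Exponential convergence is also obtained in \cite[Corollary 3.7]{JMRS}. Here it comes from adding the inequalities \eqref{eq:level} with geometric weights.

\begin{cor}\label{cor:bounds}
Assume \ref{eq:ncond}, and let $1<z\le1+\eta_b/(2\lambda(V))$. Then
\begin{equation}\label{eq:bounds}
\int\|x\|_\infty\,\pi(\dd x)\le\frac{b\,\lambda(V)}{\eta_b}+b-1,
\qquad
\int z^{m(x)}\,\pi(\dd x)\le2 .
\end{equation}
Moreover, there are $C<\infty$ and $\rho\in(0,1)$ such that
\[
\|\PP_x(X_t\in\cdot)-\pi\|_{\mathrm{TV}}\le C\rho^t z^{m(x)}\qquad\text{for all }x\in\X,\ t\ge0 .
\]
\end{cor}

These bounds allow reneging and unbounded errors. When $R=\emptyset$ and the errors are bounded by $B$, one can take $b=\lfloor\check w+2B\rfloor+1$, and then $\eta_b=\eta:=\min_{I\in\I}\{\lambda(E(I))-\lambda(I)\}$. In that case \cite[Corollary 3.9]{JMRS} bounds the mean by $\frac{\lambda(V)}{\eta}\big(\frac12+(\check w+2B)|V|\big)$. Our bound has no factor $|V|$, although it is twice as large when $\check w=B=0$.

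\section{Proofs}\label{sec:proofs}

We use the standard drift criteria; see \cite[Sections 4 and 6]{MT93}. Consider an irreducible, non-explosive chain on a countable set, with finitely many transitions out of each state, and a function $f\ge0$.
\begin{enumerate}
\item[(F1)] (Foster's criterion.) If $\cL f\le-1$ outside a finite set, the chain is positive recurrent.
\item[(F2)] If the chain has stationary distribution $\pi$ and $\cL f\le c-g$, with $c$ constant and $g\ge0$, then $\int g\,\dd\pi\le c$.
\item[(F3)] If $f$ has finite sublevel sets and $\cL f\le c-c'f$ with constants $c,c'>0$, then $\|\PP_x(X_t\in\cdot)-\pi\|_{\mathrm{TV}}\le C\rho^t(1+f(x))$ for some $C<\infty$ and $\rho\in(0,1)$.
\end{enumerate}
Only (F1) is needed for Theorem \ref{thm:main}.

\subsection{Proof of Proposition \ref{ppn:level}}\label{sec:proof-level}
A jump changes $h_k$ by at most one. The function goes up only when an item joins a queue of length at least $k$, which happens at rate at most $\lambda(A_k(x))$. If $I:=A_{k+b}(x)$ is empty, this proves \eqref{eq:level}. Otherwise $I$ is independent, being a subset of $\supp(x)$, and each of the following events lowers $h_k$.
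\begin{itemize}
\item \emph{An item with class in $I$ reneges.} This has rate $\sum_{i\in I}\gamma(i)x(i)\ge b\,\gamma(I)$.
\item \emph{An item of class $j\in E(I)$ arrives, and $Z<b$.} This has rate $\PP(Z<b)\lambda(E(I))$. To see that $h_k$ goes down, take $i\in I\cap E(j)$ and let $i^*$ be the selected class. The score of $i^*$ is at most $x(i^*)+\check U+\check w$, and that of $i$ is at least $x(i)-\check U$. Hence $x(i^*)\ge x(i)-Z>k$.
\end{itemize}
By \eqref{eq:eta}, these two rates add up to at least $\lambda(I)+\eta_b$, which gives \eqref{eq:level}. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof-thm}
\emph{Sufficiency.} Assume \ref{eq:ncond}. Every class then reneges or has a neighbor, so from any $x\ne0$ some transition removes an item. Every state can be reached from $0$ through arrivals alone. Hence $X$ is irreducible.

As $b\to\infty$, the expression in braces in \eqref{eq:eta} tends to $\lambda(E(I))-\lambda(I)>0$ if $I\subset R^c$, and to $+\infty$ otherwise. Since $\I$ is finite, we can fix $b$ with $\eta_b>0$. Define
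\[
H=\sum_{n\ge0}h_{nb}.
\]
For $n>m(x)=\lfloor\|x\|_\infty/b\rfloor$, the function $h_{nb}$ vanishes at $x$ and at all states one jump away. So $\cL H(x)$ is the sum of $\cL h_k(x)$ over $k=0,b,\dots,m(x)b$. The right-hand sides of \eqref{eq:level} telescope, and $A_0(x)=V$, so
\begin{equation}\label{eq:drift}
\cL H(x)\le\lambda(V)-\eta_b\,m(x).
\end{equation}
This is at most $-1$ outside a finite set, and (F1) gives positive recurrence.

\medskip
\emph{Necessity.} Suppose that $\lambda(I)\ge\lambda(E(I))$ for some $I\in\I(R^c)$. An item with class in $I$ can leave only with a partner of class in $E(I)$, which was either present at time $0$ or arrived later. Therefore
\[
D_t:=N_t(I)-N_t(E(I))\le\|X_0\|_1+\|X_t\|_1 .
\]
If $X$ had a stationary distribution, we could start from it and find $K$ such that the right-hand side exceeds $K$ with probability at most $1/4$, for every $t$. But $D_t$ is a difference of independent Poisson variables, with non-negative mean and variance tending to infinity. The central limit theorem gives $\liminf_{t\to\infty}\PP(D_t>K)\ge1/2$, a contradiction. So $X$ is not positive recurrent. \qed

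\subsection{Proof of Corollary \ref{cor:bounds}}
By \eqref{eq:drift} and (F2), $\int m\,\dd\pi\le\lambda(V)/\eta_b$. As $\|x\|_\infty\le b\,m(x)+b-1$, the first bound in \eqref{eq:bounds} follows.

Next let $H_z=\sum_{n\ge0}z^nh_{nb}$, fix $x$, and write $m=m(x)$. Multiply \eqref{eq:level} at $k=nb$ by $z^n$ and add over $0\le n\le m$. Using $\eta_b/(z-1)\ge2\lambda(V)$, we obtain
\begin{align*}
\cL H_z(x)&\le\lambda(V)+\sum_{n=1}^{m}(z^n-z^{n-1})\,\lambda(A_{nb}(x))-\eta_b\,\frac{z^m-1}{z-1}\\
&\le\lambda(V)z^m-2\lambda(V)(z^m-1)=\lambda(V)(2-z^m).
\end{align*}
Now (F2) gives the second bound in \eqref{eq:bounds}. Finally,
\[
\|x\|_1\le H_z(x)\le|V|\,b\sum_{n=0}^m(m+1-n)z^n\le C_1z^m,
\qquad C_1=|V|\,b\sum_{l\ge0}(l+1)z^{-l}<\infty .
\]
Thus $H_z$ has finite sublevel sets and $\cL H_z\le2\lambda(V)-\lambda(V)H_z/C_1$. The convergence estimate follows from (F3), since $1+H_z(x)\le(1+C_1)z^{m(x)}$. \qed

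\end{document}
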